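\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\setlist[enumerate]{label=\normalfont(\arabic*)}

\newcommand{\op}{\mathrm{op}}
\newcommand{\sn}{\mathrm{SN}}
\newcommand{\sa}{\mathrm{Sa}}
\newcommand{\mg}{\mathrm{M}(G)}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\rmB}{\mathrm{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\TMD}{\mathsf{TMD}}
\newcommand{\CMD}{\mathsf{CMD}}
\newcommand{\EA}{\mathsf{EA}}
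\newcommand{\fin}[1]{[#1]^{<\omega}}
\newcommand{\ol}{\overline}
\newcommand{\step}[1]{\medskip\noindent #1:}

\title{Direct proofs for tractable minimal dynamics\\ and the revised Newelski conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basso and Zucker defined the class $\TMD$ of topological groups with \emph{tractable minimal dynamics} by proving that eight properties of the universal minimal flow are equivalent. They showed that $\TMD$ is $\Delta_1$ in the L\'evy hierarchy. By combining forcing with Glasner's structure theorem, they also showed that minimal tame flows have Hausdorff Ellis groups, which settles the \emph{revised Newelski conjecture}.

We give short proofs of these three theorems. The first comes from one family of distance functions, and the second from a finitary condition on syndetic sets. For the third, a one-page induction turns two inseparable elements of the Ellis group into an independent sequence. It uses no structure theory, metrizability, or forcing.
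\end{abstract}

\section{Introduction}

This paper concerns the minimal flows of topological groups and the groups of symmetries attached to them. Notation is fixed in Section~\ref{Sec:Background}, and each later section begins with the definitions it needs.

Every topological group $G$ has a \emph{universal minimal flow} $\mg$, and one can sort groups by how complicated this flow is. At the bottom is the class $\EA$ of \emph{extremely amenable} groups, for which $\mg$ is a point. Next come the Polish groups with $\mg$ metrizable. For these, $\mg$ has a comeager orbit \cite{BYMT}, and the Polish groups with this weaker property are said to have the \emph{generic point property}. Basso and Zucker \cite{BZ21, BZ} extended the last two classes to arbitrary topological groups, obtaining the classes $\CMD$ and $\TMD$ of groups with \emph{concrete} and \emph{tractable minimal dynamics}.

Their methods also reach model theory. Each flow has an \emph{Ellis group}, whose \emph{tau-topology} is compact and T1 but need not be Hausdorff. Revising a conjecture of Newelski \cite{New}, Krupi\'nski and Pillay \cite{KP} predicted that it is Hausdorff for the flow of external types of a group definable in an NIP structure. Chernikov, Gannon, and Krupi\'nski \cite{CGK} confirmed this for countable structures, using Glasner's structure theorem for metrizable minimal \emph{tame} flows \cite{Gla18}. The general case was reduced to Glasner's theorem in \cite{BZ} by forcing. The recent work of Hoffmann and Krupi\'nski \cite{HK1, HK2} relies on that proof, and we know of no other.

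We reprove the following three main theorems of \cite{BZ}, each in full generality.
\begin{itemize}
    \item The eight conditions defining $\TMD$ are equivalent (\cite[Theorem~5.17]{BZ}, here Theorem~\ref{Thm:Main}).
    \item The classes $\EA$, $\CMD$, and $\TMD$ are $\Delta_1$ (\cite[Theorem~10.5]{BZ}, here Theorem~\ref{Thm:Levy}).
    \item Minimal tame flows have Hausdorff Ellis groups, so the revised Newelski conjecture holds (\cite[Theorems~11.7 and 11.9]{BZ}, here Theorem~\ref{Thm:Tame} and Corollary~\ref{Cor:Newelski}).
\end{itemize}
No result of \cite{BZ} is used, and the three proofs can be read separately. Each rests on one idea.

\medskip\noindent
\textbf{Distance functions:} In \cite{BZ}, the first theorem is built on a theory of fattening spaces, near ultrafilters, and near filters. We replace this theory by the continuity of the distance to an open set (Lemma~\ref{Lem:Distance}). Distances of this kind come from \cite{BYMT, Zuc21}; see also \cite{LBT}. Several of the individual implications keep the outline they have in \cite{BZ}.

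\medskip\noindent
\textbf{Syndetic sets:} The $\Sigma_1$ definitions in \cite{BZ} come from an abstract Kechris--Pestov--Todor\v{c}evi\'c correspondence, formulated in terms of $G$-skeletons. We neither use nor reprove that correspondence. Instead we describe the three classes by how far apart syndetic subsets of $G$ can be, which by compactness is a statement about finite sets. For $\EA$ this is essentially a criterion of Pestov \cite{Pes}. Syndetic sets are used in a similar way to study metrizability of $\mg$ in \cite{Zuc16}.

\medskip\noindent
\textbf{Doubling automorphisms:} The largest saving is in the third theorem. We show directly that a non-Hausdorff Ellis group produces an infinite independent sequence (Proposition~\ref{Prop:Doubling}). The starting point, a net of automorphisms with two limits, appears in \cite[Section~10.3]{BZ} under the name \emph{wild automorphisms}, where it serves to prove absoluteness. Deriving rigidity of tame flows from combinatorial independence goes back to Kerr and Li \cite{KL}; see also Huang \cite{Hua}. The induction given here appears to be new.

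\section{Background}
\label{Sec:Background}

\subsection{Topological groups and flows}

Spaces are Hausdorff, apart from Ellis groups. We write $\op(X)$ for the collection of non-empty open subsets of $X$, and $\fin{G}$ for the collection of finite subsets of $G$.

Throughout, $G$ is a topological group with identity $e$, and $\cN_G$ is a base of symmetric open neighborhoods of $e$. Let $\sn(G)$ be the set of bounded continuous \emph{semi-norms}, i.e.\ functions $\sigma\colon G\to[0,\infty)$ with $\sigma(e)=0$, $\sigma(g^{-1})=\sigma(g)$, and $\sigma(gh)\leq\sigma(g)+\sigma(h)$. This set is closed under finite maxima. Put $\rmB_\sigma(c)=\{g:\sigma(g)<c\}$. By the Birkhoff--Kakutani theorem, each $U\in\cN_G$ contains some $\rmB_\sigma(1)$. A set of semi-norms is a \emph{base} if its balls $\rmB_\sigma(c)$ form a neighborhood base at $e$.

A \emph{$G$-space} is a space with a continuous $G$-action, a \emph{flow} is a non-empty compact $G$-space, and a \emph{$G$-map} is a continuous equivariant map. A flow is \emph{minimal} if all its orbits are dense. In that case each $A\in\op(X)$ has finitely many translates covering $X$. Hence for each $x\in X$, the set $S=\{g: gx\in A\}$ is \emph{syndetic}, meaning that $ES=G$ for some $E\in\fin{G}$.

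We call a real function $f$ on a $G$-space \emph{$\sigma$-Lipschitz} if it is continuous and $|f(gx)-f(x)|\leq\sigma(g)$ for all $g$ and $x$. On a flow, every continuous $f$ is $\sigma$-Lipschitz for $\sigma(g)=\sup_x|f(gx)-f(x)|$, and so for every larger semi-norm.

\subsection{Compactifications and ultracopowers}

The following is the standard construction of the universal equivariant compactification by Gelfand duality.

\begin{fact}
\label{Fact:Comp}
Let $W$ be either $G$, or $I\times X$ with $X$ a flow and $I$ a discrete set on which $G$ acts trivially. Then $W$ is a dense $G$-subspace of a flow $\alpha_G(W)$ such that:
\begin{itemize}
    \item every $G$-map from $W$ to a flow extends to $\alpha_G(W)$;
    \item for $\sigma\in\sn(G)$, every bounded $\sigma$-Lipschitz function on $W$ extends continuously to $\alpha_G(W)$.
\end{itemize}
Each minimal subflow of $\sa(G):=\alpha_G(G)$ is isomorphic to $\mg$.
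\end{fact}

The projections extend to $G$-maps $\pi_I\colon\alpha_G(I\times X)\to\beta I$ and $\pi_X\colon\alpha_G(I\times X)\to X$. Given $\cU\in\beta I$, the \emph{ultracopower} of $X$ along $\cU$ is the subflow $\Sigma^G_\cU X=\pi_I^{-1}[\{\cU\}]$, and the restriction of $\pi_X$ to it is the \emph{ultracopower map} \cite{ZucUlt, BZ}.

A surjective $G$-map $\pi\colon Y\to X$ of flows is \emph{highly proximal} if for each $x\in X$, some net of translates of $\pi^{-1}[\{x\}]$ converges to a singleton in the Vietoris topology.

\section{Tractable minimal dynamics}
\label{Sec:TMD}

\subsection{Distance functions}

\begin{defin}
Let $X$ be a flow. Given $U\subseteq G$, a set $C\in\op(X)$ is \emph{$U$-TT} if $UA\cap B\neq\emptyset$ for all $A,B\in\op(C)$. We say that $X$:
\begin{itemize}
    \item satisfies the \emph{Rosendal criterion} if for each $U\in\cN_G$, every member of $\op(X)$ contains a $U$-TT set;
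    \item satisfies the \emph{thickness condition} if for each $U\in\cN_G$ there is $F\in\fin{G}$ with $UFA\cap UFB\neq\emptyset$ for all $A,B\in\op(X)$;
    \item is \emph{$G$-ED} if $\ol{A}\subseteq\Int(\ol{UA})$ for all $A\in\op(X)$ and $U\in\cN_G$.
\end{itemize}
\end{defin}

Fix a $G$-ED flow $X$ which is $G$-TT, and fix $\sigma\in\sn(G)$. For $A\in\op(X)$ and $x,y\in X$, put
$$f_A(y)=\inf\{c>0: y\in\ol{\rmB_\sigma(c)A}\},\qquad \partial_\sigma(x,y)=\sup\{f_A(y): x\in A\in\op(X)\}.$$
These functions are bounded, since $\sigma$ is bounded and $GA$ is dense. The second is the function $\partial_\sigma$ of \cite{BZ}.

\begin{lemma}
\label{Lem:Distance}
With the notation above:
\begin{enumerate}
    \item $f_A$ is $\sigma$-Lipschitz and vanishes on $A$.
    \item $\partial_\sigma(x,y)$ is the supremum of $|f(x)-f(y)|$ over all $\sigma$-Lipschitz $f$. In particular, $\partial_\sigma$ is a lower semi-continuous pseudometric.
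    \item For $C\in\op(X)$ and $c>0$, we have
    $$\diam_{\partial_\sigma}(C)<c\ \Longrightarrow\ C\text{ is }\rmB_\sigma(c)\text{-TT}\ \Longrightarrow\ \diam_{\partial_\sigma}(C)\leq c.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Write $A_c=\ol{\rmB_\sigma(c)A}$. As $X$ is $G$-ED, we have $A_b\subseteq\Int(A_c)$ whenever $b<c$. So $\{f_A<c\}=\bigcup_{b<c}\Int(A_b)$ is open, and $\{f_A\leq c\}=\bigcap_{b>c}A_b$ is closed. The Lipschitz bound follows from $gA_c\subseteq A_{c+\sigma(g)}$.

\step{(2)} Item (1) gives $\leq$. If $\partial_\sigma(x,y)<c$, then there are $x'$ arbitrarily close to $x$ and $g\in\rmB_\sigma(c)$ with $gx'$ arbitrarily close to $y$. Hence $|f(x)-f(y)|\leq c$ for every $\sigma$-Lipschitz $f$.

\step{(3)} Suppose $C$ has diameter less than $c$, and let $A,B\in\op(C)$. Then $f_A<c$ on $B$, so $B$ meets $\rmB_\sigma(c)A$. If $C$ is $\rmB_\sigma(c)$-TT and the open set $A$ meets $C$, then $C\subseteq\ol{\rmB_\sigma(c)A}$, so $f_A\leq c$ on $C$.
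\end{proof}

Let $X/\partial_\sigma$ be the compact quotient of $X$ by the closed equivalence relation $\partial_\sigma=0$, and let $\ol{\partial}_\sigma$ be the induced metric. By Lemma~\ref{Lem:Distance}(2), every $\sigma$-Lipschitz function descends to a continuous function on $X/\partial_\sigma$. A point of $X$ is \emph{$\partial_\sigma$-compatible} if it has neighborhoods of arbitrarily small $\partial_\sigma$-diameter. We define $\ol{\partial}_\sigma$-compatible points of $X/\partial_\sigma$ in the same way.

\subsection{Rosendal's criterion}

\begin{theorem}
\label{Thm:Main}
For a minimal $G$-ED flow $X$, the following are equivalent.
\begin{enumerate}
    \item $X$ satisfies the Rosendal criterion.
    \item For each $U\in\cN_G$, some member of $\op(X)$ is $U$-TT.
    \item $X$ satisfies the thickness condition.
    \item Every ultracopower of $X$ has exactly one minimal subflow.
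    \item Every ultracopower map onto $X$ is highly proximal.
    \item For each $\sigma\in\sn(G)$, the $\partial_\sigma$-compatible points are dense in $X$.
    \item For each $\sigma\in\sn(G)$, the $\ol{\partial}_\sigma$-compatible points are dense in $X/\partial_\sigma$.
    \item There is a $\partial_\sigma$-compatible point for every $\sigma$ in some base of semi-norms.
\end{enumerate}
Items {\normalfont(1)}, {\normalfont(6)}, and {\normalfont(7)} remain equivalent if $X$ is $G$-ED and only $G$-TT.
\end{theorem}

\begin{proof}
The first three implications do not use minimality.

\step{$(1)\Rightarrow(6)$} By Lemma~\ref{Lem:Distance}(3), for each $n\geq 1$ the open sets of diameter at most $1/n$ have dense union. Apply the Baire category theorem.

\step{$(6)\Rightarrow(7)$} It suffices to show that the image of a compatible point $x$ is compatible. Given $c>0$, let $C\ni x$ be open of diameter less than $c$. The set $\{f_C<c\}$ descends to an open neighborhood of the image of $x$, and it is contained in $\ol{\rmB_\sigma(c)C}$. Any $\sigma$-Lipschitz $f$ stays within $c$ of $f(x)$ on $C$, hence within $2c$ of $f(x)$ on $\ol{\rmB_\sigma(c)C}$. So this neighborhood has diameter at most $4c$.

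\step{$(7)\Rightarrow(1)$} Fix $U\in\cN_G$ and $A\in\op(X)$. Take a non-zero continuous $f\colon X\to[0,1]$ vanishing off $A$. Choose $\sigma$ so large that $\rmB_\sigma(1)\subseteq U$ and $f$ is $\sigma$-Lipschitz. Then $\{f>0\}$ descends to a non-empty open subset of $X/\partial_\sigma$, which by (7) has a non-empty open subset of diameter less than $1$. Its preimage lies in $A$ and is $U$-TT by Lemma~\ref{Lem:Distance}(3).

\step{$(6)\Rightarrow(8)\Rightarrow(2)$} The first is trivial, and the second is Lemma~\ref{Lem:Distance}(3).

\step{$(2)\Rightarrow(5)$} Write $Y=\Sigma^G_\cU X$, fix $x\in X$, and put $K=Y\cap\pi_X^{-1}[\{x\}]$. Let $\Phi$ be a finite set of continuous real functions on $\alpha_G(I\times X)$, and let $c>0$. Choose $\sigma$ making every $f\in\Phi$ $\sigma$-Lipschitz. Choose a $\rmB_\sigma(c)$-TT set $C\in\op(X)$, and by minimality find $g\in G$ with $gx\in C$.

Fix $f\in\Phi$ and put $t=\lim_{i\to\cU}f(i,gx)$, so that $S=\{i:|f(i,gx)-t|<c\}$ belongs to $\cU$. By Lemma~\ref{Lem:Distance}, $f$ varies by at most $c$ on each $\{i\}\times C$. Hence $|f-t|\leq 2c$ on $S\times C$. Now $gK$ lies in the open set $\pi_I^{-1}[\ol{S}]\cap\pi_X^{-1}[C]$, in which $S\times C$ is dense. So $f$ varies by at most $4c$ on $gK$.

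As $\Phi$ grows and $c\to0$, the sets $gK$ form a net. Every continuous function is constant on any Vietoris cluster point of this net, so such a cluster point is a singleton.

\step{$(5)\Rightarrow(4)$} Each subflow of the ultracopower maps onto $X$, so it meets every fiber. If a net of fibers converges to $\{y\}$, then $y$ lies in every subflow.

\step{$(4)\Rightarrow(3)$} Suppose thickness fails for $U$, and choose $\sigma$ with $\rmB_\sigma(1)\subseteq U$. Let $I$ be the set of non-empty finite subsets of $G$. For $F\in I$, pick $A_F,B_F\in\op(X)$ with $UFA_F\cap UFB_F=\emptyset$, and pick $a_F\in A_F$ and $b_F\in B_F$. The function $f(F,x)=\min(1,f_{FA_F}(x))$ is $\sigma$-Lipschitz on $I\times X$, so it extends to $\alpha_G(I\times X)$. It equals $0$ on $\{F\}\times FA_F$ and $1$ on $\{F\}\times FB_F$.

Let $\cU\in\beta I$ contain $\{F:g\in F\}$ for every $g\in G$. Then $a=\lim_\cU(F,a_F)$ and $b=\lim_\cU(F,b_F)$ lie in $\Sigma^G_\cU X$, and $f$ equals $0$ on $Ga$ and $1$ on $Gb$. So $\ol{Ga}$ and $\ol{Gb}$ are disjoint subflows.

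\step{$(3)\Rightarrow(1)$} Suppose $D\in\op(X)$ contains no $U$-TT set. Write $X=ED$ with $E\in\fin{G}$, and choose $V\in\cN_G$ with $g^{-1}V^4g\subseteq U$ for all $g\in E$. No $C\in\op(X)$ is $V^4$-TT, as otherwise $g^{-1}C\cap D$ would be $U$-TT for any $g\in E$ making it non-empty.

It follows that for any $A,B\in\op(X)$, there are $A'\in\op(A)$ and $B'\in\op(B)$ with $VA'\cap VB'=\emptyset$. If not, then for any $A',A''\in\op(A)$, the open set $V^2A'\cap B$ is non-empty and so meets $V^2A''$. This would make $A$ a $V^4$-TT set.

Given $F\in\fin{G}$, start with $A=B=X$. For each $(g,h)\in F\times F$ in turn, apply the last paragraph to $gA$ and $hB$, and shrink $A$ and $B$ accordingly. At the end $VFA\cap VFB=\emptyset$, so thickness fails for $V$.
\end{proof}

The flow $\mg$ is $G$-ED \cite{Zuc21}, and by definition $G\in\TMD$ when it satisfies the conditions of Theorem~\ref{Thm:Main}.

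\section{Absoluteness}
\label{Sec:Abs}

\subsection{Syndetic sets}

Following \cite{BZ}, we have $G\in\CMD$ when $\mg$ is \emph{$G$-finite}: there are no $U\in\cN_G$ and $A_0,A_1,\ldots\in\op(\mg)$ with the sets $UA_i$ pairwise disjoint. For $\TMD$ we use the thickness condition.

\begin{defin}
Given $U\in\cN_G$, $F\in\fin{G}$, and $n<\omega$, let $P(U,F,n)$ be the statement that there are no syndetic $S_1,\ldots,S_n\subseteq G$ with the sets $UFS_i$ pairwise disjoint. Let $Q(U,F,n)$ be the same statement with members of $\op(\mg)$ in place of syndetic sets.
\end{defin}

\begin{lemma}
\label{Lem:Transfer}
$P(U,F,n)$ implies $Q(U,F,n)$. If $V\in\cN_G$ and $V^2\subseteq U$, then $Q(V,F,n)$ implies $P(U,F,n)$.
\end{lemma}

\begin{proof}
We may assume $F\neq\emptyset$. If $A_1,\ldots,A_n$ refute $Q(U,F,n)$ and $x\in\mg$, then the sets $\{g:gx\in A_i\}$ refute $P(U,F,n)$.

Now suppose $S_1,\ldots,S_n$ refute $P(U,F,n)$. Fix a minimal subflow $M\subseteq\sa(G)$ and $\sigma$ with $\rmB_\sigma(1)\subseteq V$. The $\sigma$-Lipschitz function $f_i(g)=\inf\{\sigma(gs^{-1}):s\in FS_i\}$ extends to $\sa(G)$. Put $O_i=\{f_i<1\}\subseteq\sa(G)$. Then $VO_i\cap G\subseteq V^2FS_i$, so by density of $G$ the open sets $VO_i$ are pairwise disjoint.

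Finitely many translates of $\ol{S_i}$ cover $\sa(G)$, so there is $x_i\in\ol{S_i}\cap M$. As $f_i$ vanishes on $Fx_i$, the sets $\{x\in M:Fx\subseteq O_i\}$ are non-empty. They refute $Q(V,F,n)$.
\end{proof}

\begin{prop}
\label{Prop:Syndetic}
For any topological group $G$:
\begin{enumerate}
    \item $G\in\EA$ iff $P(U,\{e\},2)$ holds for every $U\in\cN_G$.
    \item $G\in\CMD$ iff for every $U\in\cN_G$ there is $n<\omega$ with $P(U,\{e\},n)$.
    \item $G\in\TMD$ iff for every $U\in\cN_G$ there is $F\in\fin{G}$ with $P(U,F,2)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{Lem:Transfer}, we may replace $P$ by $Q$. Then (3) is the thickness condition. Item (1) holds because any two distinct points of a flow have neighborhoods $A,B$ with $UA\cap UB=\emptyset$ for some $U$. The reverse direction of (2) is clear.

Suppose $\mg$ is $G$-finite. Then it satisfies the Rosendal criterion. Indeed, if $A\in\op(\mg)$ contains no $V^2$-TT set, there are $A_0,B\in\op(A)$ with $VA_0\cap VB=\emptyset$. Repeating this inside $B$ gives $A_0,A_1,\ldots$ with the sets $VA_i$ pairwise disjoint.

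Given $U$, choose $V\in\cN_G$ with $V^3\subseteq U$. Take a maximal family of $V$-TT sets $C_j$ with the sets $VC_j$ pairwise disjoint. It is finite, say of size $k$. By maximality and the Rosendal criterion, for each $A\in\op(\mg)$ the set $V^2A$ meets some $C_j$. So among any $k+1$ members of $\op(\mg)$ there are two, $A$ and $B$, such that $V^2A$ and $V^2B$ meet the same $C_j$. Then $V^3A\cap V^2B\neq\emptyset$. This proves $Q(U,\{e\},k+1)$.
\end{proof}

\subsection{The L\'evy hierarchy}

As in \cite{BZ}, a topological group is presented by its underlying group together with $\cN_G$.

\begin{theorem}
\label{Thm:Levy}
The classes $\EA$, $\CMD$, and $\TMD$ are $\Delta_1$.
\end{theorem}

\begin{proof}
We claim that $P(U,F,n)$ is equivalent to the following.
\begin{quote}
For every $E\in\fin{G}$ there is $D\in\fin{G}$ for which there are no $S_1,\ldots,S_n\in\fin{G}$ with $D\subseteq\bigcap_i ES_i$ and the sets $UFS_i$ pairwise disjoint.
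\end{quote}
For fixed $E$ and $D$, the tuples $(S_i)_i\in(2^G)^n$ with $D\subseteq\bigcap_i ES_i$ and the sets $UFS_i$ pairwise disjoint form a closed set $K_{E,D}$. If it is non-empty, it contains a tuple of finite sets, since we may intersect each $S_i$ with $E^{-1}D$. Now $P(U,F,n)$ says that $\bigcap_D K_{E,D}=\emptyset$ for every $E$, and $K_{E,D}$ decreases as $D$ grows. The claim follows by compactness.

Substitute this into Proposition~\ref{Prop:Syndetic}. Each quantifier then ranges over $G$, $\cN_G$, $\omega$, $\fin{G}$, or $\fin{\omega\times G}$. These sets are $\Delta_1$-definable from the presentation of $G$ (see \cite[Chapter~13]{Jech}), so the three formulas are $\Delta_1$.
\end{proof}

\section{Tame flows and definable groups}
\label{Sec:Tame}

The topology of $G$ plays no role in this section.

\subsection{The tau-topology}

We recall the definition of the Ellis group; see \cite{Gla76} and \cite[Appendix~A]{Rze}. The \emph{enveloping semigroup} $\mathrm{E}(X)$ of a flow $X$ is the closure in $X^X$ of the maps $x\mapsto gx$. Fix a minimal subflow $M\subseteq\mathrm{E}(X)$ and an idempotent $u\in M$. Then $uM$ is a group. Sending $a\in uM$ to the map $\rho_a(m)=ma$ is an anti-isomorphism onto the group $\aut(M)$ of $G$-equivariant homeomorphisms of $M$.

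The \emph{tau-closure} of $S\subseteq uM$ consists of those $a\in uM$ for which there are nets $g_i\in G$ and $a_i\in S$ with $g_i\to u$ and $g_ia_i\to a$ in $\mathrm{E}(X)$. The \emph{Ellis group} $\bbG_X$ is $uM$, or equivalently $\aut(M)$, with the resulting topology.

We need only the following property of this topology. It is a form of the classical description by graphs (see \cite{Aus} and \cite[Section~8.1]{BZ}).

\begin{lemma}
\label{Lem:Open}
For $A,B\in\op(M)$, the set $\{q\in\aut(M):q[A]\cap B\neq\emptyset\}$ is tau-open.
\end{lemma}

\begin{proof}
Let $S=\{b\in uM:\rho_b[A]\cap B=\emptyset\}$, and let $g_i$ and $a_i$ witness that $a$ is in the tau-closure of $S$. The closure $R$ of $\{(m,mb):m\in M,\ b\in S\}$ is $G$-invariant and misses $A\times B$. It contains the points $(g_iu,g_iua_i)=(g_iu,g_ia_i)$, which converge to $(u,a)=(u,\rho_a(u))$. As $Gu$ is dense in $M$, the set $R$ contains the graph of $\rho_a$. Hence $a\in S$.
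\end{proof}

\subsection{Independent sequences}

\begin{defin}
Let $X$ be a flow and $O_0,O_1\in\op(X)$. A sequence $(g_k)_{k<\omega}$ from $G$ is \emph{independent} for $(O_0,O_1)$ if for all $n<\omega$ and $s\in2^n$, the set
$$W_s=\bigcap_{k<n}g_k^{-1}O_{s(k)}$$
is non-empty. The flow $X$ is \emph{tame} if no pair of open sets with disjoint closures has an independent sequence.
\end{defin}

This is the combinatorial form of tameness from \cite{KL}. In \cite{BZ}, infinite patterns $s$ are also required to be realized. By compactness this gives the same notion, after slightly enlarging $O_0$ and $O_1$. Subflows of tame flows are tame.

\begin{prop}
\label{Prop:Doubling}
Let $M$ be a minimal flow, and let $p\in\aut(M)$ satisfy:
\begin{itemize}
    \item[$(*)$] for any finite $\mathcal{A}\subseteq\op(M)$, there is $r\in\aut(M)$ such that $r[A]$ meets both $A$ and $p[A]$ for each $A\in\mathcal{A}$.
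\end{itemize}
Then for any $O_0\in\op(M)$, writing $O_1=p[O_0]$, there is an independent sequence for $(O_0,O_1)$.
\end{prop}

\begin{proof}
We choose the $g_k$ recursively. At stage $n$ we have $g_0,\ldots,g_{n-1}$, and hence the open sets $W_s$ for $s\in2^n$. We also have automorphisms $q_s\in\aut(M)$ for $s\in2^n$, such that both of the open sets
$$A_n=\bigcap_{s\in2^n}q_s^{-1}[W_s]\qquad\text{and}\qquad B_n=\bigcap_{s\in2^n}q_s^{-1}[O_0]$$
are non-empty. In particular each $W_s$ is non-empty, as required. At stage $0$, we have $W_\emptyset=M$ and take $q_\emptyset=\mathrm{id}_M$.

To pass to stage $n+1$, we give each $q_s$ a twin $q_s'$. Start with $A=A_n$ and $B=C=B_n$. These three sets will only shrink, so throughout we have for every $s\in 2^n$ that
\begin{equation}
\label{Eq:Old}
q_s[A]\subseteq W_s,\qquad q_s[B]\subseteq O_0,\qquad q_s[C]\subseteq O_0.
\end{equation}
Treat the $s\in2^n$ one at a time. Apply $(*)$ to $\{q_s[A],q_s[B],q_s[C]\}$ to get $r$, and put $q_s'=r\circ q_s$. Then $q_s'[A]$ meets $q_s[A]\subseteq W_s$, and $q_s'[B]$ meets $q_s[B]\subseteq O_0$, and $q_s'[C]$ meets $p[q_s[C]]\subseteq O_1$. So we may shrink $A$, $B$, and $C$ to non-empty open sets with
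\begin{equation}
\label{Eq:New}
q_s'[A]\subseteq W_s,\qquad q_s'[B]\subseteq O_0,\qquad q_s'[C]\subseteq O_1.
\end{equation}
Once every $s$ has been treated, \eqref{Eq:Old} and \eqref{Eq:New} hold for all $s\in2^n$.

Put $q_{s0}=q_s$ and $q_{s1}=q_s'$. Pick $x\in A$, and by minimality pick $g_n\in G$ with $g_nx\in C$. For $s\in2^n$ and $j<2$, we have
$$q_{sj}(x)\in W_s\qquad\text{and}\qquad g_n\,q_{sj}(x)=q_{sj}(g_nx)\in O_j,$$
which says that $q_{sj}(x)\in W_{sj}$. Thus $x\in A_{n+1}$. Since also $B\subseteq B_{n+1}$, stage $n+1$ is complete.
\end{proof}

\begin{theorem}
\label{Thm:Tame}
If $X$ is a tame flow, then $\bbG_X$ is Hausdorff.
\end{theorem}

\begin{proof}
Suppose a net $(r_i)$ in $\aut(M)$ tau-converges to two distinct points $p_0$ and $p_1$. Put $p=p_1\circ p_0^{-1}\neq\mathrm{id}_M$. Given $A\in\op(M)$, Lemma~\ref{Lem:Open} shows that $r_i[p_0^{-1}[A]]$ eventually meets both $A$ and $p[A]$. So the automorphisms $r_i\circ p_0^{-1}$ witness $(*)$.

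Pick $m\in M$ with $p(m)\neq m$. As $M\subseteq X^X$, some coordinate projection $\pi\colon M\to X$ separates $m$ from $p(m)$, and $\pi$ is a $G$-map. Choose open sets $P_0\ni\pi(m)$ and $P_1\ni\pi(p(m))$ with disjoint closures, and put
$$O_0=\pi^{-1}[P_0]\cap p^{-1}[\pi^{-1}[P_1]]\ni m.$$
Proposition~\ref{Prop:Doubling} gives an independent sequence for $(O_0,p[O_0])$. As $\pi$ maps these two sets into $P_0$ and $P_1$ respectively, the same sequence is independent for $(P_0,P_1)$. So $X$ is not tame.
\end{proof}

\begin{remark}
Theorem~\ref{Thm:Tame} does not assume that $X$ is minimal. The non-minimal case was previously deduced from the minimal one in \cite[Lemma~3.3]{HK1}.
\end{remark}

\subsection{The revised Newelski conjecture}

Let $G$ be a group definable in a structure $\mathbf{M}$, and let $\mathfrak{C}\succ\mathbf{M}$ be a monster model. A set $D\subseteq G$ is \emph{externally definable} if $D=\{h\in G:\mathfrak{C}\models\varphi(h,c)\}$ for some formula $\varphi$ and tuple $c$ from $\mathfrak{C}$. The Stone space $\mathrm{S}_{G,ext}(\mathbf{M})$ of the algebra of such sets is a flow under left translation, and it contains $G$ as a dense orbit.

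\begin{corollary}
\label{Cor:Newelski}
If $\mathbf{M}$ is NIP, then $\mathrm{S}_{G,ext}(\mathbf{M})$ and each of its minimal subflows have Hausdorff Ellis groups.
\end{corollary}

\begin{proof}
By Theorem~\ref{Thm:Tame}, it suffices to check the well-known fact that $\mathrm{S}_{G,ext}(\mathbf{M})$ is tame. Suppose $(g_k)_{k<\omega}$ is independent for a pair $(O_0,O_1)$ with disjoint closures. Some clopen set, say the one given by $\varphi(x,c)$, contains $O_0$ and misses $O_1$. For each $s\in2^n$, the non-empty open set $W_s$ contains some $h_s\in G$. For $k<n$ we then have $\mathfrak{C}\models\varphi(g_kh_s,c)$ iff $s(k)=0$. So the formula $\varphi(x\cdot y,c)$ has the independence property, a contradiction.
\end{proof}

\end{document}
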